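\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Cx{\mathbb{C}}
\newcommand\Ql{\mathbb{Q}_{\ell}}
\newcommand\Zl{\mathbb{Z}_{\ell}}
\newcommand\bA{\mathbb{A}}
\newcommand\bG{\mathbb{G}}
\newcommand\bO{\mathbb{O}}
\newcommand\bU{\mathbb{U}}
\newcommand\bV{\mathbb{V}}
\newcommand\bW{\mathbb{W}}
\newcommand\cG{\mathcal{G}}
\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\sC{\mathscr{C}}
\newcommand\CC{\mathrm{C}}
\newcommand\EE{\mathrm{E}}
\newcommand\HH{\mathrm{H}}
\newcommand\oR{\mathbf{R}}
\newcommand\ten{\otimes}
\newcommand\nr{\mathrm{nr}}
\newcommand\pnr{\mathrm{pnr}}
\newcommand\mal{\mathrm{Mal}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ho}{Ho}
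\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\CoLie}{CoLie}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{assumption}[theorem]{Assumption}

\title{Galois actions on homotopy types via arithmetic cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pridham's theorem on the $\ell$-adic relative Malcev
homotopy type of a variety with potentially good reduction, for $\ell$ different
from the residue characteristic. The Galois action is algebraic, potentially
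unramified and mixed, and the homotopy type is equivariantly determined by
cohomology in the proper case, or by a Leray spectral sequence in the open case.
The method is to compute cochains over the ground field, with coefficients in the
regular representation of its Galois group. In the open case, the Leray
description is proved when the boundary is a divisor with finite local monodromy,
and examples show that it can fail otherwise.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite[\S 5]{Weil2}, Deligne attached a $\Ql$-homotopy type to a variety over a
finite field, and deduced from the weights of Frobenius that it is formal when the
variety is smooth and proper. Admitting local systems as coefficients leads to the
schematic homotopy types of \cite{Toen} and the relative Malcev homotopy types of
\cite{htpy}. In \cite{Pri}, Pridham described the Galois action on these for a
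variety of potentially good reduction over a $p$-adic field $K$, with $\ell\ne p$.
His theorem (\cite[Theorem 7.3]{Pri}, with Theorem 6.10 and Corollary 6.15 there
for finite fields) has two parts. First, the action is algebraic, potentially
unramified and mixed. Second, the homotopy type is equivariantly equivalent to its
cohomology algebra if the variety is proper, and to the $E_2$-term of the Leray
spectral sequence of a compactification if it is open.

That proof passes to a minimal Lie model, represents its homotopy automorphisms by
a pro-algebraic group, and lifts the Galois action to the model through a
pro-unipotent extension. The aim of this paper is to give a proof which needs none
of these steps, and no model categories or $\infty$-categories.

It rests on one construction. Let $P$ be the ring of matrix coefficients of mixed
Galois representations. In place of cochains on $X_{\bar K}$ with coefficients in
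a sheaf $\bW$, take cochains on $X_K$ with coefficients in $\bW\ten P$. The
cohomology is unchanged, but the Galois group now acts through $P$, and hence
algebraically. Thus the cochains themselves are graded by weight, and formality
comes from a truncation. The same construction on an integral model shows that the
outcome does not depend on the choice of Frobenius element, which gives Galois
equivariance.

The result is Theorem \ref{main}, with consequences for homotopy groups in
Corollary \ref{groups}. It contains the whole of Pridham's theorem for proper
varieties, and the whole of the first part for open varieties. Basepoints are
understood to be integral, as they must be (Example \ref{egpoints}). For open
varieties, the second part is asserted in \cite{Pri} with arbitrary tame
monodromy, and with boundary components of any codimension. In that generality it
is false, by Examples \ref{egcodim} and \ref{egpicard}. We prove it when the
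boundary is a divisor, which a canonical blow-up always achieves, and the local
monodromy is finite. (The later Hodge-theoretic results of \cite{mhs} similarly
assume unitary local monodromy.) The case $\ell=p$ and the comparison with
Artin--Mazur homotopy groups are separate theorems of \cite{Pri}, not treated
here.

Both halves of the argument have precedents. The truncation in Lemma \ref{trunc}
is Deligne's d\'ecalage \cite[1.3.3]{Hodge2}, and its use for formality is
familiar from \cite{GNPR} and \cite{CH1,CH2}. Lifting a cochain complex to a
complex of mixed objects goes back to Beilinson \cite{Bei} in Hodge theory; see
\cite{mhs} for homotopy types. The closest work is that of Petrov and Zavyalov
\cite{PZ}. They lift cochains with constant coefficients to the derived
$\infty$-category of Galois representations, and deduce formality of the
underlying algebra from weight-monodromy. Our Lemma \ref{acyclic} is a form of the
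effaceability statement in \cite[\S 4.1]{PZ} (credited there to Emerton and Kisin
for $\ell=p$), and uses the same device in degree $2$. What we add is an explicit
lift, which carries coefficients, filtration and basepoints with it, and an
integral variant which yields equivariance. For a recent treatment of constant
coefficients by minimal models, see \cite{HW}.

Section \ref{review} fixes the definitions. Section \ref{actions} contains the
algebra, namely the truncation and the acyclicity of $P$. In Section
\ref{varieties} we recall the arithmetic input, which as in \cite{Pri} consists of
specialisation and the purity theorems of Deligne and Lafforgue. We then prove the
theorem and give the examples. No result of \cite{Pri} is used in the proofs.

\tableofcontents

\section{Review of relative Malcev homotopy types}\label{review}

Fix primes $\ell\neq p$. Let $K$ be a finite extension of $\Q_p$, let $K'/K$ be a
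finite Galois extension, and let $K_\alpha\subset\bar K$ range over the finite
Galois extensions of $K$ containing $K'$. Write $\Gamma\supset\Gamma'\supset
\Gamma_\alpha$ for the absolute Galois groups of $K,K',K_\alpha$. Write
$V',V_\alpha,\bar V$ for the rings of integers of $K',K_\alpha,\bar K$, and
$k',k_\alpha,\bar k$ for the residue fields. We also allow $K$ to be a finite
field of characteristic $p$, with the conventions $K'=K$ and
$V_\alpha=k_\alpha=K_\alpha$.

\subsection{Filtered cochains}

\begin{definition}
A \emph{filtered algebra} is a non-negatively graded commutative DG $\Ql$-algebra
$N$ with an exhaustive multiplicative filtration $0=J_{-1}N\subset
J_0N\subset\cdots$ by subcomplexes, with $1\in J_0N$. Set
\[
\EE(N)^n:=\bigoplus_b \HH^n(\gr^J_bN).
\]
This is again a filtered algebra, filtered by $b$, whose differential is the
connecting map $\HH^n(\gr_b^J)\to \HH^{n+1}(\gr^J_{b-1})$. A morphism $f$ is a
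\emph{weak equivalence} if $\EE(f)$ is an isomorphism.
\end{definition}

Take an open immersion $j\colon Y\to\bar Y$ of schemes of finite type over
$K_\alpha$, $V_\alpha$ or $\bar K$, and an ind-lisse $\Ql$-sheaf $\bW$ on $Y$. We
write $\CC(Y,\bW)$ for the complex of \'etale cochains with its Leray filtration.
When $Y$ is the base itself, we take $\bar Y=Y$. Only two properties will be used.
\begin{enumerate}
\item[(C1)] $\CC(Y,\bW)$ is $\Ql$-linear and lax symmetric monoidal in $\bW$, and
commutes with filtered colimits. It is strictly contravariant for morphisms of
pairs $(Y,\bar Y)$, which need not fix the base.
\item[(C2)] There are natural multiplicative isomorphisms
$\HH^{a+b}(\gr^J_b\CC(Y,\bW))\cong \HH^a(\bar Y,\oR^bj_*\bW)$.
\end{enumerate}
Here and below, the cohomology of an ind-object means the colimit of the
cohomology of its subobjects of finite rank.

For definiteness, here is a standard model. Regard a lisse $\Zl$-sheaf $\Lambda$
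as an inverse system of \'etale sheaves, as in \cite{Jan}. Let $\sC^\bullet$ be
the cosimplicial Godement resolution in the topos of inverse systems, taking as
geometric points all morphisms from $\Spec\bar K$ and $\Spec\bar k$. Put
\[
J_b\CC(Y,\Lambda\ten\Q):=\Th\bigl(\Q\ten\diag \HH^0(\bar Y,\sC^\bullet\tau_{\le b}
j_*\sC^\bullet\Lambda)\bigr),
\]
take the union over $b$, and extend to ind-objects by colimits. Here $\Th$ is the
Thom--Sullivan functor, which is lax symmetric monoidal and preserves cohomology
(\cite[4.1]{HS}), and $\tau$ is good truncation, transported by the Dold--Kan
correspondence. The filtration $\tau$ is multiplicative: if the normalisations of
two cosimplicial modules vanish above degrees $b$ and $b'$, then that of their
tensor product vanishes above degree $b+b'$.

\subsection{Homotopy types}

\begin{assumption}\label{setup}
We fix the following data.
\begin{enumerate}
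\item An open immersion $j\colon X\to\bar X$ of geometrically connected
$K$-varieties. Over $K'$ it is the generic fibre of $\cX\subset\bar\cX$, where
$\bar\cX$ is smooth and proper over $V'$ and $\bar\cX-\cX$ is a relative normal
crossings divisor, possibly empty.
\item A non-empty $\Gamma$-stable set $S\subset X(\bar K)$ of basepoints,
contained in $\cX(\bar V)$. If $X$ is proper, $S$ can be all of $X(\bar K)$.
\item A $\Gamma$-stable Tannakian subcategory $\cT$ of the semisimple lisse
$\Ql$-sheaves on $X_{\bar K}$, whose objects are subquotients of pullbacks of
lisse Weil sheaves on $\cX$. A lisse Weil sheaf is a continuous representation of
$\pi_1(\cX)\times_{\hat\Z}\Z$.
\end{enumerate}
\end{assumption}

Let $R$ be the reductive pro-algebraic groupoid on objects $S$ dual to $\cT$.
These $R$ are the Galois-stable reductive quotients considered in
\cite[Theorem 7.3]{Pri}. Write $O(x,y)$ for the ring of functions on $R(x,y)$, and
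$\bO_x$ for the ind-lisse sheaf of algebras on $X_{\bar K}$ with stalks $O(x,y)$.
Composition in $R$ gives maps $\bO_x\to O(x,y)\ten\bO_y$.

\begin{definition}
An \emph{$R$-algebra} is a family of filtered algebras $N(x)$, for $x\in S$, with
coassociative and counital morphisms $N(x)\to O(x,y)\ten N(y)$. An example is
$O_y:=O(-,y)$, placed in degree $0$ and filtration $0$.

A \emph{pointed $R$-algebra} is an $R$-algebra $N$ with morphisms of $R$-algebras
$\epsilon_y\colon N\to N_y$ and identifications $\EE(N_y)=O_y$, for $y\in S$. Its
\emph{components} are the algebras $N(x)$ and $N_y(x)$. Let $\Ho(R)$ be the
category of pointed $R$-algebras, localised at componentwise weak equivalences.
\end{definition}

\begin{remark}\label{strict}
One usually asks for augmentations, meaning $N_y=O_y$, but this gives the same
homotopy category. Indeed $O_y=\mathrm{Z}^0(J_0N_y)\subset N_y$, so we may set
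\[
N_y':=\{\omega\in N_y[t,dt]:\omega(1)\in O_y\},\qquad
N':=N\times_{\prod_yN_y}\prod_yN'_y,
\]
using evaluation at $t=0$ and products of filtered $R$-representations. These
products are exact because $R$ is reductive. Evaluation at $0$ and at $1$ then
gives natural weak equivalences from $(N',N_y')$ to $(N,N_y)$ and to $(N',O_y)$.
If $N$ was already augmented, constant paths give an augmented weak equivalence
$N\to N'$.
\end{remark}

\begin{definition}\label{type}
The \emph{relative Malcev homotopy type} $X_{\bar K}^{R,\mal}\in\Ho(R)$ is the
pointed $R$-algebra
\[
A(x):=\CC(X_{\bar K},\bO_x),\qquad A_y(x):=\CC(\Spec\bar K,y^*\bO_x).
\]
The group $\Gamma$ acts on the pair $(R,A)$ by transport of structure.
\end{definition}

Defining the homotopy type by its cochains follows \cite{Weil2} and \cite{Ols}.
It is also how the filtered homotopy type is defined in \cite[\S 4.3]{Pri}. The
unfiltered type has an equivalent description by loop groupoids
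(\cite{htpy}, \cite[\S 3]{Pri}), which we will not need.

\begin{definition}\label{pin}
Given a pointed $R$-algebra $N$ and $x\in S$, form $N'$ as in Remark \ref{strict}
using only the point $y=x$. Let $I$ be the kernel of $N'(x)\to O(x,x)\to\Ql$, the
second map being evaluation at the identity. Define the \emph{homotopy groups} by
means of the Harrison complex:
\[
\varpi_n(N,x):=\HH^{n-1}(\CoLie(I[1]))^\vee.
\]
For $n=1$, this is to be read as the Lie algebra of the pro-unipotent radical of
the fundamental group. Filtering by bracket length shows that weak equivalences
induce isomorphisms on these groups.
\end{definition}

\section{Algebraic Galois actions}\label{actions}

\subsection{Weight decompositions}

By a \emph{representation} of an open subgroup of $\Gamma$, we mean a union of
finite-dimensional continuous $\Ql$-representations. It is \emph{potentially
unramified} if inertia has finite image on each of these.

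\begin{definition}
Call $F\in\Gamma$ a \emph{Frobenius element} if it acts on $\bar k$ by $a\mapsto
a^{1/q}$, for some power $q>1$ of $p$. If $F$ acts on a representation $H$, let
$\cW^F_wH$ be the largest subspace on which all its eigenvalues are algebraic
numbers with every complex absolute value equal to $q^{w/2}$. This is unchanged on
replacing $F$ by a power, so it is defined for every Frobenius element and every
representation of an open subgroup. Say that $H$ is \emph{mixed} if
$H=\bigoplus_{w\in\Z}\cW^F_wH$ for all $F$.
\end{definition}

Mixed representations are closed under subquotients, extensions, tensor products
and finite-dimensional duals. The decomposition is multiplicative, and is
respected by any linear map commuting with a power of $F$. For an element $g$ of
the group acting, we have
\begin{equation}\label{conj}
g(\cW_w^FH)=\cW_w^{gFg^{-1}}H.
\end{equation}

Let $\cG$ be the Tannaka group of mixed representations of $\Gamma$, and
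$\cG^{\pnr}$ its quotient for those which are also potentially unramified. By
Grothendieck's monodromy theorem (\cite[Appendix]{ST}), every representation has a
locally nilpotent operator $\nu$, the logarithm of the action of small subgroups
of inertia. It is functorial, is compatible with tensor products and restriction,
is normalised by the group up to scalars, and vanishes exactly on potentially
unramified representations. For finite $K$, put $\nu=0$.

\begin{lemma}\label{pnr}
On a potentially unramified mixed representation, the decomposition $\cW^F$ is
independent of $F$. It defines a central homomorphism $\bG_m\to\cG^{\pnr}$. For
any $\Ql$-algebra $B$, the map $\cG(B)\to\cG^{\pnr}(B)$ is surjective with kernel
$\exp(B\nu)$.
\end{lemma}
\begin{proof}
Any two Frobenius elements have powers which lie in a given $\Gamma_\alpha$ and
agree on $\bar k$. This gives independence, and centrality follows from
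\eqref{conj}. The operators $\exp(t\nu)$ form a normal subgroup of $\cG$, either
trivial or $\bG_a$, with quotient $\cG^{\pnr}$. Surjectivity holds because
$\bG_a$-torsors on $\Spec B$ are trivial.
\end{proof}

\begin{definition}
For a $\Ql$-algebra $B$, let $\Aut^h(B)$ be the group of pairs consisting of an
automorphism of $R\ten B$ and an isomorphism, in the $B$-linear version of
$\Ho(R)$, from $A\ten B$ to its twist by that automorphism. (The image of a
basepoint may vary locally constantly on $\Spec B$.) As in
\cite[\S\S 4.2, 5.2]{Pri}, the Galois action on $X_{\bar K}^{R,\mal}$ is
\emph{algebraic, potentially unramified and mixed} if $\Gamma\to\Aut^h(\Ql)$
extends to a homomorphism $\cG^{\pnr}\to\Aut^h$ of group-valued functors.
\end{definition}

\begin{lemma}\label{trunc}
Let $N=\bigoplus_wN_w$ be a filtered algebra with a multiplicative decomposition
into filtered subcomplexes, such that $\HH^n(\gr^J_bN_w)=0$ unless $w=n+b$. Set
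\[
M(N)^n_w:=\{a\in J_{w-n}N^n_w\ :\ da\in J_{w-n-1}N_w^{n+1}\},
\]
with the filtration induced from $N$. Then the inclusion and the map $a\mapsto
[a]\in \HH^n(\gr^J_{w-n}N)$ are weak equivalences of filtered algebras
\[
N\longleftarrow M(N)\longrightarrow\EE(N),
\]
natural for morphisms respecting the decompositions.
\end{lemma}
\begin{proof}
The Leibniz rule shows that $M(N)$ is a DG subalgebra. The map $a\mapsto[a]$
respects products, differentials and filtrations, by the definition of $\EE(N)$.

In degree $n$, the complex $\gr_b^JM(N)_w$ is all of $\gr^J_bN_w$ if $n<w-b$,
consists of the cocycles if $n=w-b$, and is zero if $n>w-b$. Hence on graded
pieces the two maps are
\[
\gr^J_bN_w\longleftarrow\tau_{\le w-b}\gr^J_bN_w\longrightarrow
\HH^{w-b}(\gr_b^JN_w)[b-w].
\]
These are quasi-isomorphisms, since $\gr^J_bN_w$ has cohomology only in degree
$w-b$.
\end{proof}

\subsection{The regular representation}

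Let $\pi$ be $\Gamma_\alpha$ or $\Gal(\bar k/k_\alpha)$, and let $P$ be the
algebra of functions $\pi\to\Ql$ spanned by the matrix coefficients of mixed
representations of $\pi$. We make $P$ a representation by $(\gamma
f)(h):=f(\gamma^{-1}h)$. Right translation gives a second action, commuting with
the first, and both are mixed. Write $e\colon P\to\Ql$ for evaluation at $1$.

For a mixed representation $H$, regard elements of $H\ten P$ as functions $\pi\to
H$. Sending $f$ to $h\mapsto h^{-1}f(h)$ gives an isomorphism of representations
\begin{equation}\label{untwist}
H\ten P\cong H_{\mathrm{triv}}\ten P,
\end{equation}
where $H_{\mathrm{triv}}$ is $H$ with the trivial action. It is natural in $H$,
and compatible with tensor products, with $e$, and with restriction to open
subgroups.

\begin{lemma}\label{acyclic}
If $H$ is mixed, then $e$ induces an isomorphism $\HH^0(\pi,H\ten P)\cong H$, and
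$\HH^i(\pi,H\ten P)=0$ for $i>0$.
\end{lemma}
\begin{proof}
By \eqref{untwist} we may take $H=\Ql$. The invariants of $P$ are the constants.

Given a continuous $1$-cocycle $c$ with values in a finite-dimensional
subrepresentation $Q\subset P$, put $f(h):=e(c(h^{-1}))$. This is a matrix
coefficient of the dual of the extension of $\Ql$ by $Q$ defined by $c$, so $f\in
P$. The cocycle identity gives $(\gamma f-f)(h)=e(h^{-1}c(\gamma))=c(\gamma)(h)$.
Thus $\HH^1=0$, which finishes the proof if $\pi\cong\hat\Z$.

Otherwise $\pi$ has cohomological dimension $2$, and Tate duality
(\cite[II.5]{Ser}) identifies $\HH^2(\pi,P)$ with the coinvariants of $P(-1)$.
Since $P(-1)\cong P$ by \eqref{untwist}, it is enough to show that $F-1$ is
surjective on $P$, for a Frobenius element $F\in\pi$. It is invertible away from
the generalised $1$-eigenspace, so take $f$ with $(F-1)^nf=0$. Let $s\colon
\pi\to\Ql$ be the unramified additive character with $s(F)=-1$. Then $s\in P$ and
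$Fs=s+1$, so $F-1$ is surjective on $\Ql[s]$. The identity
\[
(F-1)(uf)=\bigl((F-1)u\bigr)f+(Fu)\bigl((F-1)f\bigr),\qquad u\in\Ql[s],
\]
now shows by induction on $n$ that $\Ql[s]f\subset(F-1)P$.
\end{proof}

\section{Varieties over finite and local fields}\label{varieties}

Write $X_\alpha:=X\ten_KK_\alpha$ and $\cX_\alpha:=\cX\ten_{V'}V_\alpha$. A lisse
sheaf on $\cX_\alpha$ will be called pure if its restriction to the special fibre
is so.

\subsection{Specialisation and purity}\label{input}

We use the following standard results.

\begin{enumerate}
\item[(a)] \emph{Specialisation}, for $K$ local. The fundamental groups of both
geometric fibres surject onto $\Delta:=\ker(\pi_1(\cX_\alpha)\to\hat\Z)$
(\cite[XIII.2.10]{SGA1}). Let $\bW$ be a lisse sheaf on $\cX_\alpha$, either
$\ell$-adic or finite of $\ell$-power order. By Abhyankar's lemma
(\cite[XIII.5]{SGA1}), $\bW$ is tame along the boundary, with the same local
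monodromy on both geometric fibres, and $\oR^bj_*\bW$ is lisse on each boundary
stratum. Moreover $\oR^bj_*\bW$ commutes with base change, and the direct images
of $\bW$ with proper support are lisse on $\Spec V_\alpha$
(\cite[Th.\ finitude, Appendice, 1.3.3 and 2.4]{SGA45},
\cite[XIII.2.1.11]{SGA7}). Each stratum is again the complement of a relative
normal crossings divisor in a smooth proper scheme. Applying the last statement to
the strata, we see that the higher direct images of $\oR^bj_*\bW$ on $\Spec
V_\alpha$ are lisse, with stalk
\[
\HH^a(\bar X_{\bar K},\oR^bj_*\bW)\cong \HH^a(\bar\cX_{\bar k},\oR^bj_*\bW).
\]
\item[(b)] \emph{Lafforgue's theorem.} An irreducible lisse Weil $\bar\Q_\ell$-sheaf
on a normal, geometrically connected variety over a finite field has a twist by a
constant character whose determinant has finite order. This twist is an \'etale
sheaf (\cite[1.3.4, 1.3.14]{Weil2}), and is pure of weight $0$
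(\cite[VII.6, VII.7]{Laf}, \cite[1.6]{Del3}).
\item[(c)] \emph{Weil II.} Over a finite field, direct images of mixed complexes
are mixed, and proper direct images of pure complexes are pure of the same weight.
A lisse sheaf on a smooth variety is pure as a complex if it is pointwise pure on
a dense open subset (\cite[6.1.11, 6.2.6, 6.2.5, 1.8.10]{Weil2}).
\end{enumerate}

\begin{lemma}\label{descend}
If $x\in S$ is rational over $K_\alpha$, then $\bO_x$, with its action of
$\Gamma_\alpha$, descends to an ind-lisse sheaf on $\cX_\alpha$ which is pure of
weight $0$. In particular, each $O(x,y)$ is a potentially unramified
representation of weight $0$.
\end{lemma}
\begin{proof}
The section $x$ gives $\pi_1(\cX_\alpha)=\Delta\rtimes\hat\Z$. By (a), $O(x,x)$ is
the ring of matrix coefficients on $\Delta$ of the objects of $\cT$, so
$\Delta\rtimes\hat\Z$ acts on it by translation and conjugation. We must show that
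it is a union of finite-dimensional continuous representations, pure of weight
$0$. This can be checked over $\bar\Q_\ell$, where $\bO_x$ becomes the sum of the
sheaves $\bV\ten\bV_x^\vee$ over irreducible $\bV$. For each summand we may also
pass to an open subgroup of $\hat\Z$.

As $\bV$ is a constituent of a Weil sheaf, its class is fixed by a power of
Frobenius. It therefore underlies a Weil sheaf over a finite unramified extension
of $V_\alpha$. Its restriction to the special fibre is irreducible by (a), so by
(b) we may choose this Weil sheaf to be \'etale and pure of weight $0$. The
summand is then the lisse sheaf $\bV\ten x^*\bV^\vee$, which is pure of weight
$0$. The last statement follows on pulling back along $y$.
\end{proof}

\begin{definition}
Say that $\cT$ has \emph{finite local monodromy} if inertia along each component
of $\bar X_{\bar K}-X_{\bar K}$ acts on each object of $\cT$ through a finite
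group of order prime to $p$. This is vacuous for proper $X$. For local $K$, the
condition on the order is automatic, by (a).
\end{definition}

\begin{lemma}\label{pure}
The representation $\HH^a(\bar X_{\bar K},\oR^bj_*\bO_x)$ is mixed and potentially
unramified. If $\cT$ has finite local monodromy, it is pure of weight $a+2b$.
\end{lemma}
\begin{proof}
By (a) and Lemma \ref{descend}, we may work on the special fibre with a lisse
subsheaf $\bW\subset\bO_x$, pure of weight $0$. The first statement is then given
by (c). For the second, (c) reduces us to showing that $\oR^bj_*\bW$, as a complex
in degree $0$, is pure of weight $2b$.

This condition is \'etale-local, so let the boundary be $t_1\cdots t_r=0$. Let
$\phi$ be the cover extracting $n$th roots of the $t_i$, where $n$ is prime to $p$
and kills the local monodromy. By Zariski--Nagata purity, $\phi^*\bW$ extends
across the boundary to a lisse sheaf $\bar\bW$, which is pure of weight $0$ by
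(c). Since $\bW$ is a direct summand of $\phi_*\phi^*\bW$, the sheaf $\oR^bj_*\bW$
is a direct summand of
\[
\phi_*(\bar\bW\ten\oR^bj_*\Ql)=\bigoplus_{|I|=b}\phi_*(\bar\bW|_{D_I})(-b),
\]
where the $D_I$ are the $b$-fold intersections of boundary components in the
cover. These are smooth and $\phi$ is finite, so each term is pure of weight $2b$
by (c).
\end{proof}

\subsection{Algebraising the cochains}

\begin{proposition}\label{model}
There are weak equivalences of pointed $R$-algebras
\[
L^{\nr}\longrightarrow L\longrightarrow A,
\]
with actions of $\Gamma'$ on $(R,L^{\nr})$ and of $\Gamma$ on $(R,L)$ for which
the maps are equivariant. The components of $L$ are mixed representations of their
stabilisers, and those of $L^{\nr}$ are mixed and potentially unramified.
\end{proposition}
\begin{proof}
Let $P_\alpha$ and $P^{\nr}_\alpha$ be the algebras $P$ for $\Gamma_\alpha$ and
$\Gal(\bar k/k_\alpha)$. Regard them as ind-lisse sheaves on $\Spec K_\alpha$ and
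$\Spec V_\alpha$ respectively. Using Lemma \ref{descend}, define
\[
L(x):=\varinjlim_\alpha\CC(X_\alpha,\bO_x\ten P_\alpha),\qquad
L^{\nr}(x):=\varinjlim_\alpha\CC(\cX_\alpha,\bO_x\ten P^{\nr}_\alpha),
\]
with transition maps given by pullback and restriction of functions. Define
$L_y(x)$ and $L^{\nr}_y(x)$ by the same formulae, after pulling back along $y$ to
$\Spec K_\alpha$ and $\Spec V_\alpha$.

The map $L^{\nr}\to L$ is restriction to the generic fibre, and $L\to A$ is
pullback to $\bar K$ followed by $e$. The coactions come from
\[
\bO_x\ten P\longrightarrow O(x,y)\ten\bO_y\ten P\cong
O(x,y)_{\mathrm{triv}}\ten\bO_y\ten P,
\]
for $P=P_\alpha$ or $P^{\nr}_\alpha$. The compatibilities listed after
\eqref{untwist} show that they are multiplicative, coassociative and counital, and
that all our maps respect them.

To see that we have weak equivalences, put $H^{a,b}:=\HH^a(\bar X_{\bar
K},\oR^bj_*\bO_x)$, which is mixed by Lemma \ref{pure}. By the projection formula
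and (a), the Leray spectral sequences over the two bases read
\begin{align*}
\HH^i(\Gamma_\alpha,H^{a,b}\ten P_\alpha)&\Longrightarrow
\HH^{i+a}(\bar X_\alpha,\oR^bj_*(\bO_x\ten P_\alpha)),\\
\HH^i(\Gal(\bar k/k_\alpha),H^{a,b}\ten P^{\nr}_\alpha)&\Longrightarrow
\HH^{i+a}(\bar\cX_\alpha,\oR^bj_*(\bO_x\ten P^{\nr}_\alpha)).
\end{align*}
(With finite coefficients all the groups are finite, so the sequences pass to the
$\ell$-adic limit.) By Lemma \ref{acyclic} both collapse, and pullback followed by
$e$ identifies each abutment in degree $a$ with $H^{a,b}$. By (C2), this says that
$L(x)\to A(x)$ and $L^{\nr}(x)\to A(x)$ are weak equivalences. The same argument
applies at each basepoint $y$, with $O(x,y)$ in place of $H^{a,b}$, and supplies
the identifications $\EE(L_y^{\nr})=\EE(L_y)=O_y$.

The groups $\Gamma$ and $\Gamma'$ act on $L$ and $L^{\nr}$ by transport of
structure, with $g$ acting on functions by $f\mapsto f(g^{-1}\cdot g)$. This
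preserves $e$, so the maps are equivariant. Now suppose that $g\in\Gamma_\alpha$.
It acts trivially on $X_\alpha$ and on the descended sheaf $\bO_x$. Conjugation on
the stalk of $P_\alpha$ is the composite of left translation, which is the Galois
action defining the sheaf, and right translation. Hence $g$ acts on
$\CC(X_\alpha,\bO_x\ten P_\alpha)$ through the sheaf automorphism of $P_\alpha$
given by right translation.

Finally, $P_\alpha$ is a union of finite-dimensional subspaces $Q$ stable under
both translations. By (C1), $\Gamma_\alpha$ acts on $\CC(X_\alpha,\bO_x\ten Q)$
through the finite-dimensional algebra spanned by right translations of $Q$. This
action is therefore a union of finite-dimensional continuous representations,
whose eigenvalues occur on $Q$, so it is mixed. For $Q\subset P_\alpha^{\nr}$ and
$\cX_\alpha$, the same reasoning shows that the action is also unramified. The
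basepoint components are treated identically. Since $\Gamma_\alpha$ has finite
index in each stabiliser, the last assertion follows.
\end{proof}

\subsection{Formality and quasi-formality}

\begin{theorem}\label{main}
Take $X$ and $R$ as in Assumption \ref{setup}.
\begin{enumerate}
\item The action of $\Gamma$ on $X_{\bar K}^{R,\mal}$ is algebraic, potentially
unramified and mixed. It gives a canonical weight decomposition $\bG_m\to\Aut^h$,
which is trivial on $R$ and commutes with $\Gamma$.
\item Suppose that $X$ is proper, or more generally that $\cT$ has finite local
monodromy. Then there is a canonical $\Gamma$-equivariant isomorphism in $\Ho(R)$
from $X_{\bar K}^{R,\mal}$ to the $E_2$-term of the Leray spectral sequence,
\[
E(x):=\Bigl(\bigoplus_{a,b}\HH^a(\bar X_{\bar K},\oR^bj_*\bO_x),\ d_2\Bigr),
\]
augmented through $E^0=\Ql$. For proper $X$, this is $\HH^*(X_{\bar K},\bO_x)$
with zero differential. If $K'=K$, the isomorphism is realised by strictly
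equivariant maps.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma \ref{descend} and Proposition \ref{model}, the pair $(R,L)$ is built
from mixed representations and equivariant maps. Hence $\cG$ acts on it, giving
$\cG\to\Aut^h$. The operator $\nu$ vanishes on each $O(x,y)$ and on $L^{\nr}$.
Thus an element of $\exp(B\nu)$ fixes $R\ten B$, and its composite with the weak
equivalence $L^{\nr}\ten B\to L\ten B$ is that same map. It is therefore trivial
in $\Aut^h(B)$. By Lemma \ref{pnr}, the action factors through $\cG^{\pnr}$, and
the central $\bG_m$ provides the weight decomposition. This is trivial on $R$
because $O(x,y)$ has weight $0$.

(2) By (C2) we have $E=\EE(A)$, which we identify with $\EE(L)$ and
$\EE(L^{\nr})$. Choose a Frobenius element $F$, and decompose the components of
$L$ by $\cW^F$. By Lemmas \ref{pure} and \ref{descend}, they satisfy the
hypothesis of Lemma \ref{trunc}. Each structure map of $L$ commutes with a power
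of $F$, so respects weights. Also $M$ commutes with tensoring by $O(x,y)$, which
has weight $0$. Lemma \ref{trunc} thus gives weak equivalences of pointed
$R$-algebras
\[
L\longleftarrow M_F(L)\longrightarrow E,
\]
and we write $\theta_F\colon L\to E$ for the resulting isomorphism in $\Ho(R)$.

The same construction applies to $L^{\nr}$, where it is independent of $F$ by
Lemma \ref{pnr}. By naturality, the resulting isomorphism $L^{\nr}\to E$ is the
composite of $\theta_F$ with $L^{\nr}\to L$. Hence $\theta:=\theta_F$ is
independent of $F$. On the other hand, \eqref{conj} shows that any $g\in\Gamma$
carries $M_F(L)$ onto $M_{gFg^{-1}}(L)$, so
\[
g\circ\theta_F=\theta_{gFg^{-1}}\circ g.
\]
Therefore $\theta$ is $\Gamma$-equivariant, and we combine it with the equivariant
weak equivalence $L\to A$. If $K'=K$, then $\Gamma$ acts on the whole diagram
$A\leftarrow M(L^{\nr})\to E$.
\end{proof}

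\begin{corollary}\label{groups}
The duals of the groups $\varpi_n(X_{\bar K}^{R,\mal},x)$ are mixed, potentially
unramified representations of the stabiliser of $x$, and so have canonical weight
decompositions. In the situation of Theorem \ref{main}(2), there are equivariant
isomorphisms
\[
\varpi_n(X_{\bar K}^{R,\mal},x)\cong \HH^{n-1}\bigl(\CoLie(E^{>0}(x)[1])\bigr)^\vee.
\]
\end{corollary}
\begin{proof}
For $N=L^{\nr}$, the ideal $I$ of Definition \ref{pin} is mixed and potentially
unramified. The Harrison cohomology is a subquotient of a sum of tensor powers of
$I$, so inherits these properties. For $N=E$, the inclusion $E^{>0}(x)\to I$ is a
quasi-isomorphism.
\end{proof}

\begin{remarks}\label{scope}
\begin{enumerate}
\item In \cite{Pri}, the pair $(\cX,\bar\cX)$ may be \'etale-locally of the form
$(\bA^m\times\prod_i(\bA^{c_i}-\{0\}),\bA^d)$. The blow-up of $\bar\cX$ along the
reduced boundary is then locally $\bA^m\times\prod_i\mathrm{Bl}_0\bA^{c_i}$. This
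is a canonical normal crossings compactification of the same $\cX$, so Theorem
\ref{main} applies to all these varieties.
\item For the unfiltered homotopy type, we may form all cochains with $\bar Y=Y$.
The proof of (1) is unchanged, since the direct images from $\cX_\alpha$ to $\Spec
V_\alpha$ are lisse by (a) and the Leray spectral sequence. Thus (1) does not
require $\bar X$ to descend to $K$. Over a finite field, the same proof works for
every normal, geometrically connected variety, which covers
\cite[Proposition 6.6]{Pri}.
\end{enumerate}
\end{remarks}

\subsection{The hypotheses for open varieties}

The following examples play no part in the proof. They show that none of the three
conditions imposed on open varieties can be omitted.

\begin{example}\label{egpoints}
Take $X=\bG_m$ over $\Q_p$, with $\cT$ trivial and $S=\{1,p\}$. The functions of
degree at most $1$ on the unipotent path torsor from $1$ to $p$ form the Kummer
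extension attached to $p$. Inertia has infinite image on this, so Theorem
\ref{main}(1) fails for non-integral basepoints.
\end{example}

\begin{example}\label{egcodim}
Let $X$ be the complement of a point in $\bar X=\mathbb{P}^2$, with $\cT$ trivial.
Then $\oR^bj_*\Ql$ is non-zero only for $b=0,3$, so $E$ has dimension $4$ and
$d_2=0$. Since $\HH^*(X_{\bar K},\Ql)$ has dimension $2$, Theorem \ref{main}(2)
fails unless we first blow up the boundary.
\end{example}

The need for finite local monodromy is hidden in \cite[Lemma 6.13]{Pri}, which
claims that $\oR^bj_*\bW$ has weight $2b$ for every tame $\bW$ of weight $0$. For
$\bW=(\mathrm{Sym}^2\HH^1)(1)$ on the Legendre family, the stalk of $\oR^1j_*\bW$
at $0$ has weight $4$. The next example shows that quasi-formality itself can
fail, even without equivariance.

\begin{example}\label{egpicard}
Let $C=\Cx/\Z[\zeta_3]$. By \cite{Hir} and \cite{Hol}, the blow-up of $C\times C$
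at the origin is the toroidal compactification of a Picard modular surface, with
boundary the strict transforms of four elliptic curves. Let $X$ be a finite cover
of this surface, of neat level, carrying the universal abelian threefold. Its
smooth toroidal compactification $\bar X$ has a disjoint union of elliptic curves
as boundary. Fix one of them, $D$. As $D\to C\times C$ is non-constant,
$\HH^1(\bar X,\Cx)\to \HH^1(D,\Cx)$ is surjective.

These data are defined over a number field and have good reduction at almost all
places. Let $K$ be the completion at such a place, and let $\cT$ be generated by
the first cohomology of the abelian scheme. Choosing $\bar\Q_\ell\cong\Cx$, we may
compute Massey products in the complex topology. There $\cT$ contains the standard
rank $3$ local system $\bV$ of $\mathrm{SU}(2,1)$.

The fundamental group of a punctured neighbourhood of $D$ is a lattice in the
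Heisenberg group. In a suitable basis $v_1,v_2,v_3$, it acts on $\bV$ by the
matrices
\[
\begin{pmatrix}1&-\bar z&*\\0&1&z\\0&0&1\end{pmatrix},
\]
where $z$ runs over the periods of $D$. A loop around $D$ has $z=0$ and $*\neq0$.
Thus $\bU:=(\oR^1j_*\bV)|_D$ is the local system $\bV/\langle v_1\rangle$, with
monodromy $\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$. Put
$\eta=dz$. Translation-invariant forms compute its cohomology by the complex
$\bigwedge(\eta,\bar\eta)\ten\langle v_2,v_3\rangle$, with $dv_2=0$ and
$dv_3=\pm\eta v_2$, so
\[
\HH^0(D,\bU)=\langle v_2\rangle,\qquad
\HH^1(D,\bU)=\langle\eta v_3,\ \bar\eta v_2\rangle.
\]
Extend $\eta$ to a class on $\bar X$. The Massey product
$\langle\eta,\eta,v_2\rangle$ is represented by $\pm\eta v_3$. Its indeterminacy
on $D$ is $\eta\cdot \HH^0(D,\bU)+\HH^1(\bar X,\Cx)\cdot v_2=\langle\bar\eta
v_2\rangle$, so it does not vanish.

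This product is formed in the module $\gr_1^J\CC(X_{\bar K},\bV)$ over
$\gr^J_0\CC(X_{\bar K},\Cx)$, and both are recovered from $\gr^JA\ten\Cx$ by
taking isotypic parts. If $A$ and $E$ were weakly equivalent as filtered
$R$-algebras, the product could be computed in $\gr^JE\ten\Cx$. It would then
vanish, because $\gr^JE$ has zero differential. Hence they are not weakly
equivalent.
\end{example}

\end{document}
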